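\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth 22mm \advance\oddsidemargin -11mm
\advance\textheight 25mm \advance\topmargin -15mm
\title{\LARGE\sc Continuous limits of Q$_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\CP{\mathbb{CP}}\def\RP{\mathbb{RP}}
\def\cK{{\cal K}}\def\cG{{\cal G}}\def\cS{{\cal S}}
\def\pd{\partial}\def\eps{\varepsilon}\def\ti{\widetilde}
\def\re{\mathop{\rm Re}}\def\im{\mathop{\rm Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}
\maketitle

\section{Introduction}

Adler and Suris \cite{AS} arranged the integrable $sl_2$ models related to an
elliptic curve into a tower. At the top are equation Q$_4$ \cite{A97} on
quad-graphs and the discrete elliptic Toda systems on graphs. At the bottom are
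the Krichever--Novikov (KN) and Landau--Lifshitz (LL) equations. One descends
by passing to a regular lattice and expanding the {\em equations} in a small
parameter. Vermeeren \cite{V} later extracted the whole KN hierarchy from Q$_4$
by using the variables of Miwa \cite{M}, again at the level of formal series.

Such computations do not show that {\em solutions} converge. The limits are
dispersive: with mesh size $\eps$, a unit of time takes about $\eps^{-3}$ steps
for KN and $\eps^{-2}$ steps for LL. A step-by-step Gronwall estimate is of no
use on this scale. In this paper we establish the following limits for real
periodic solutions:
\[
\begin{array}{ccc}
\text{Q$_4$ on quad-graphs} & \longrightarrow & \text{discrete Toda systems on graphs}\\[1mm]
\big\downarrow\ \text{\small Theorem \ref{th:KN}} && \big\downarrow\ \text{\small Theorem \ref{th:LL}}\\[1mm]
\text{KN hierarchy} && \text{LL hierarchy}\\[1mm]
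\big\uparrow\ \text{\small Proposition \ref{prop:V}} &&\\[1mm]
\text{elliptic Volterra lattice} &&
\end{array}
\]
No regularity of the graph or of its labels is required. The approximation
holds to every order, in every $C^j$ norm and for all times, and the error
bound is additive in the steps. The proof also gives global smooth solutions
of the KN equation with a positive quartic, for which we know of no earlier
global existence theorem.

Rigorous limits of integrable quad-equations are known when the limiting
equation is hyperbolic \cite{BMS}. Dispersive limits are known for chains with
continuous time: the Heisenberg chain \cite{SSB}, the Ablowitz--Ladik lattice
\cite{KOVW} and the Toda lattice \cite{KL}. We have not found such results for
Q$_4$, or for dispersive limits on irregular graphs.

The main point is that permutability can replace a stability estimate. If
commuting maps preserve a compact set, the error of a product is at most the sum
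of the errors of its factors. This is a discrete time version of the method of
commuting flows of Killip and Visan \cite{KV}. The use of B\"acklund
transformations as time steps is well known, see e.g.\ \cite{KS}. Those of KN
come from \cite{A97}, and those of LL are closely related to the lattices of
\cite{SY,A00}. Sobolev norms are bounded by conserved quantities in the manner
of Lax \cite{L}.

The scope of the results is as follows. We work with smooth periodic data and
with the real forms specified below. Every such continuous solution is
approximated by the discrete solution which B\"acklund transformations generate
from its initial value. In contrast to \cite{KOVW,KL}, we do not treat
arbitrary or rough lattice data, and we make no claim about stability under
perturbations of the lattice data.

Section \ref{s:res} states the theorems, and Section \ref{s:comm} contains the
general argument. It is applied to KN in Sections \ref{s:BT}--\ref{s:Volt} and
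to LL in Section \ref{s:LL}. Two analytic lemmas and the algebraic identities
are collected in the appendices.

\section{Miwa times on quad-graphs}\label{s:res}

Fix $K\in\R$ and put $r(u)=u^4+2Ku^2+1$. For small complex $p$ let
$P=P(p)=\sqrt{r(p)}$ be the root close to 1. We use Q$_4$ in the Jacobi form
\cite{H,ABS}
\begin{multline}\label{Q}
Q(u_0,u_1,u_2,u_3;p,q)=p(u_0u_1+u_2u_3)-q(u_0u_3+u_1u_2)\\
-s(u_0u_2+u_1u_3)+pqs(1+u_0u_1u_2u_3)=0,\qquad s=\frac{pP(q)-qP(p)}{1-p^2q^2}.
\end{multline}
The vertices of a face are numbered cyclically. The edges $01$, $23$ carry the
label $p$, and the edges $03$, $12$ carry the label $q$. For $K\ne\pm1$ this is
M\"obius equivalent to the equation of \cite{AS}; the degenerate values
$K=\pm1$ need no separate treatment. For small $p\ne q$ one has $s\neq0$, while
for $p=q$ the equation reads $(u_0-u_2)(u_1-u_3)=0$.

To an edge there corresponds the biquadratic
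\begin{equation}\label{h}
h(u,v;p)=\frac{(u-v)^2}p-p\,(1+2K_puv+u^2v^2),\qquad K_p=\frac{P-1}{p^2}=K+O(p^2).
\end{equation}
We regard it as a vector field in each argument. All formulas are then
M\"obius covariant, and it is enough to check them in an affine chart.

Suppose that the quad-graph is bipartite and that $p\neq q$ on every face. Each
face at a black vertex $u_0$ defines a M\"obius map $u_1\mapsto u_3$ between
its white fields. The {\em discrete elliptic Toda equation} says that the
composition of these maps around $u_0$ is the identity \cite{BS,AS}. It follows
from (\ref{Q}) whenever $h\ne0$ on the edges at $u_0$ (Appendix \ref{appB}).

Let $\Gamma$ be a quad-graph filling a simply connected domain, with a base
vertex $o$. A {\em system of steps} assigns a number $a_e\neq0$ to each oriented
edge, so that $a_{-e}=-\bar a_e$ and parallel edges of a face have equal steps.
We use two families of polynomials:
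\begin{align}
\tau_k(a)&=a^k/k\ \ (k\text{ odd}),\quad \tau_k(a)=0\ \ (k\text{ even})
 &&\text{for KN, with real steps},\label{tauKN}\\
\tau_k(a)&=\tfrac2k\im(ia)^k &&\text{for LL, with complex steps}.\label{tauLL}
\end{align}
In both cases $\tau_k(-\bar a)=-\tau_k(a)$. For a vertex $\nu$ put
\[
t_k(\nu)=\sum_{e\in\gamma}\tau_k(a_e),\qquad D_m(\nu)=\inf_\gamma\sum_{e\in\gamma}|a_e|^m,
\]
where $\gamma$ is a path from $o$ to $\nu$. The {\em Miwa times} $t_k(\nu)$ do
not depend on the path.

Our fields are smooth maps $\R/\Z\to\CP^1=S^2\subset\R^3$, and $\|\cdot\|_j$ is
the $C^j$ norm in $\R^3$. The value of the period plays no role. The commuting
local vector fields $X_k$ which form the two hierarchies are defined in
Sections \ref{s:BT} and \ref{s:LL}. In both cases $X_1=\pd_x$.

\begin{theorem}\label{th:KN}
Let $K>-1$, and let $u^0=\tan\theta:\R/\Z\to\RP^1$ be smooth, with $\theta_x>0$.

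1) The KN equation
\begin{equation}\label{KN}
u_t=4X_3u=u_{xxx}-\frac32\,\frac{u_{xx}^2-4r(u)}{u_x}
\end{equation}
has a unique smooth periodic solution with $\theta_x>0$ and initial value
$u^0$. It exists for all $t\in\R$, and $1/\theta_x$ and all derivatives of
$\theta$ are bounded. For every $m$ the equations $U_{t_k}=X_kU$, $k\le m$, have
a common global solution $U(x;t_1,\dots,t_m)$ with initial value $u^0$.

2) There are constants $a_0>0$ and $C_{jm}$, depending only on $K$ and $u^0$,
with the following property. For any $\Gamma$ and any real steps $|a_e|\le a_0$
there are smooth real fields $u_\nu(x)$, with $u_o=u^0$, which satisfy Q$_4$
with the labels $a_e^2$ for every $x$. One has $h\neq0$ on all edges, and
\begin{equation}\label{main}
\big\|u_\nu-U(\,\cdot\,;t_1(\nu),\dots,t_m(\nu))\big\|_j\le C_{jm}D_{m+1}(\nu)
\end{equation}
for all vertices $\nu$ and all $j,m$.
\end{theorem}

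In particular, the black fields give solutions of the Toda system with the same
limit. For $m=4$ the estimate involves only the solution of (\ref{KN}):
\[
\Big\|u_\nu-u\Big(\cdot+\sum a_e,\ \frac1{12}\sum a_e^3\Big)\Big\|_j\le C_j\sum|a_e|^5 .
\]
Take, for example, $\Z^2$ with the steps $\eps$ and $2\eps$. The vertices are
placed at $x=\eps(n_1+2n_2)$, $t=\eps^3(n_1+8n_2)/12$ and become dense as
$\eps\to0$. The error in the rectangle $|x|\le1$, $|t|\le T$ is at most
$C(1+T)\eps^2$.

For the second theorem let $\Gamma'$ be obtained by cutting each face of
$\Gamma$ into four. A half-edge at a vertex of $\Gamma$ is labelled by the step
leaving that vertex, and inner edges are labelled as the half-edges parallel to
them. The vertices of $\Gamma$ and the centres of its faces are black.

\begin{theorem}\label{th:LL}
Let $K\in\R$, and let $u^0:\R/\Z\to\CP^1$ be smooth. The LL equation
\begin{equation}\label{LL}
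u_t=X_2u=i\Big(u_{xx}-2\,\frac{u_x^2-r(u)}{u-v}-\frac{r'(u)}2\Big),\qquad v=-1/\bar u,
\end{equation}
has a unique global smooth periodic solution with initial value $u^0$, and the
first $m$ equations of its hierarchy have a common global solution $U$.

There are constants $a_0>0$ and $C_{jm}$, depending only on $K$ and $u^0$, with
the following property. For any $\Gamma$ and any steps with $|a_e|\le a_0$,
$|\im a_e|\le|\re a_e|$, there are smooth fields on $\Gamma'$, with $u_o=u^0$,
which satisfy Q$_4$ for every $x$ and obey (\ref{main}) at all vertices of
$\Gamma$. If the two labels of each face of $\Gamma'$ differ, the black fields
satisfy the discrete elliptic Toda system.
\end{theorem}

In terms of $S=(2\re u,\,2\im u,\,1-|u|^2)/(1+|u|^2)$, equation (\ref{LL}) is
\[
S_t=S\times(S_{xx}+{\cal J}S),\qquad {\cal J}={\rm diag}(2-2K,\,-2-2K,\,0),
\]
so every anisotropy is covered up to scaling. Here $t_1=2\sum\re a_e$ and
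$t_2=-\sum\im a_e^2$. With $O(\eps^{-2})$ steps of size $\eps$, the solution of
(\ref{LL}) is approximated to order $\eps$. The order is $\eps^2$ if
$\arg a_e=\pm\pi/6$ modulo $\pi$, since then $t_3=0$.

\section{Commuting maps and their limits}\label{s:comm}

Let $\cK$ be a compact subset of $C^\infty(\R/\Z,\R^3)$. Let $\cS$ be the
interval $[-a_0,a_0]$ with the polynomials (\ref{tauKN}), or the set
$|a|\le a_0$, $|\im a|\le|\re a|$ with the polynomials (\ref{tauLL}). We make
two assumptions.
\begin{itemize}
\item[(A)] There are commuting continuous maps $B_a:\cK\to\cK$, $a\in\cS$, with
$B_{-\bar a}=B_a^{-1}$.
\item[(B)] There are commuting evolutionary vector fields $X_k$, each a smooth
function of finitely many derivatives of $u$, with $X_k=0$ if $\tau_k\equiv0$.
For every $n$ there is an asymptotic expansion
\[
B_{\delta a_1}\cdots B_{\delta a_n}u\sim
\exp\Big(\sum_{k\ge1}\delta^k\big(\tau_k(a_1)+\dots+\tau_k(a_n)\big)X_k\Big)u,
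\qquad\delta\to+0,
\]
valid in every norm $\|\cdot\|_j$, uniformly in $u\in\cK$ and $a_l\in\cS$.
\end{itemize}

Put $d_j(F,G)=\sup_{u\in\cK}\|Fu-Gu\|_j$. Let $\cG$ be the closure, with
respect to all $d_j$, of the group generated by the $B_a$. Since $\cK$ is
compact, $\cG$ is a complete commutative semigroup of continuous maps of $\cK$.
Clearly $d_j(FH,GH)\le d_j(F,G)$. We may replace the factors of a product one
at a time, first moving each to the leftmost place. This gives
\begin{equation}\label{add}
d_j(F_1\cdots F_n,\,G_1\cdots G_n)\le\sum_{l=1}^n d_j(F_l,G_l),\qquad F_l,G_l\in\cG .
\end{equation}

\begin{proposition}\label{prop:comm}
Under assumptions (A) and (B), each $X_k$ has a global flow $\Phi_k^t\in\cG$.
For any $a_1,\dots,a_n\in\cS$ and $t_k=\sum_l\tau_k(a_l)$,
\begin{equation}\label{est}
d_j\big(B_{a_1}\cdots B_{a_n},\ \Phi_1^{t_1}\cdots\Phi_m^{t_m}\big)\le C_{jm}\sum_l|a_l|^{m+1},
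\end{equation}
where $C_{jm}$ does not depend on $n$.
\end{proposition}
\begin{proof}
If $X_k=0$, take the identity. Otherwise choose $b\in\cS$ with
$\tau_k(b)\ne0$, and put $n_l=(-1)^{k-l}\binom kl$. The sum
$\sum_{l=1}^kn_ll^\mu$ vanishes for $1\le\mu<k$ and equals $k!$ for $\mu=k$. By
(B), the products $\prod_lB_{l\delta b}^{n_l}$ and their inverses form a family
$W(\eta)\in\cG$, where $\eta=\pm k!\,\tau_k(b)\delta^k$, such that
\[
W(\eta)u=u+\eta X_ku+O(|\eta|^{1+1/k}),\qquad W(-\eta)=W(\eta)^{-1}.
\]
Let a small $\eta$ be split into parts $\eta_l$ of the same sign. The partial
products of the $W(\eta_l)$ take $u$ to points of $\cK$ within $O(|\eta|)$ of
$u$ in every norm. On $\cK$ the field $X_k$ is Lipschitz with a loss of finitely
many derivatives. Summing the increments, we find
\begin{equation}\label{sew}
d_j\Big(\prod_lW(\eta_l),\,W(\eta)\Big)\le C|\eta|^{1+1/k}.
\end{equation}
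Now form such a product for a partition of $[0,t]$ with mesh $\Delta$. By
(\ref{add}) and (\ref{sew}), any refinement changes it by at most
$C|t|\Delta^{1/k}$. Hence the products converge to some $\Phi_k^t\in\cG$ as
$\Delta\to0$. (This is the sewing argument, cf.\ \cite{FP}.) The limits form a
one-parameter group, and (\ref{sew}) gives
$\pd_t\Phi_k^tu=X_k(\Phi_k^tu)$.

The flows commute, since they belong to $\cG$. So
$\Phi_1^{t_1}\cdots\Phi_m^{t_m}u$ is smooth in the times. Its partial
derivatives are the functions $X_{k_1}\cdots X_{k_l}u$ evaluated at a point of
$\cK$, and are therefore bounded. Taylor's formula and (B) now give (\ref{est})
for $n=1$. The general case follows from (\ref{add}).
\end{proof}

Given $u^0\in\cK$ and a system of steps, apply the maps $B_{a_e}$ to $u^0$ along
a path from $o$ to $\nu$. By (A) the result $u_\nu$ does not depend on the path,
and (\ref{est}) is the estimate (\ref{main}). It remains to construct $\cK$ and
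$B_a$ in the two cases, and to relate them to Q$_4$.

\section{B\"acklund transformations of the KN equation}\label{s:BT}

Write $u=\tan\theta$ and $\theta_x=e^w$. A family of fields is called {\em
bounded} if $w$ is bounded in every $C^j$. Throughout, ``small'' means small in
terms of the bounds for the family. We need the Schwarzian derivative $\sigma$
of $u$ and the function $\rho=r(u)/u_x^2$:
\[
\sigma=w_{xx}-\tfrac12w_x^2+2e^{2w},\qquad \rho=R(\theta)e^{-2w},\qquad
R(\theta)=r(\tan\theta)\cos^4\theta .
\]
The function $R$ is smooth and $\pi$-periodic, and it is positive because
$K>-1$.

For a given $u$, the B\"acklund relation
\begin{equation}\label{BT}
u_xv_x=h(u,v;a^2)
\end{equation}
is a Riccati equation for $v=\tan\varphi$. Put $\ell=u_{xx}/u_x$ and
\begin{equation}\label{y}
y=\frac{u_x}{v-u}+\frac\ell2=\theta_x\cot(\varphi-\theta)+\frac{w_x}2 .
\end{equation}
Differentiation gives $y_x=y^2+\sigma/2-u_xv_x/(v-u)^2$. Let $p=a^2$, and let
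$\rho_a=\rho+O(a^4)$ be $\rho$ with $K$ replaced by $K_p$. Then
\[
\frac{1+2K_puv+u^2v^2}{(v-u)^2}=\rho_ay^2+\frac{\rho_{a,x}}2\,y+\omega,\qquad
\omega=\frac{\rho_{a,xx}}{12}+\frac{\rho_a\sigma}6-\frac{K_p}3 .
\]
To see this, expand the numerator in powers of $v-u$ and use the identities
$\rho_x=r'/u_x-2\ell\rho$, $\rho_{xx}=r''-3\ell\rho_x-2\rho(\ell_x+\ell^2)$ and
$\sigma=\ell_x-\ell^2/2$. With $N=1+a^2\rho_a$, equation (\ref{BT}) becomes
\[
y_x=Ny^2+\tfrac12N_xy-a^{-2}+\tfrac12\sigma+a^2\omega .
\]
The substitution $Ny+c/2=a^{-1}+\zeta$, where $c=N_x/N+N_x/2$, turns it into
\begin{equation}\label{Ric}
a\zeta_x=2\zeta+a(\zeta^2-V),
\end{equation}
with
\begin{align}
V&=\rho_a-\tfrac12N\sigma-a^2N\omega+\tfrac14c^2-\tfrac12c_x\nonumber\\
 &=\rho-\tfrac12\sigma-a^2\big(\tfrac23\rho\sigma+\tfrac56\rho_{xx}-\tfrac13K\big)+O(a^4).\label{V}
\end{align}

By Lemma \ref{lem:sing}, for small real $a$ equation (\ref{Ric}) has a periodic
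solution $\zeta=aV/2+O(a^2)$, smooth in $a$. By (\ref{y}) it gives a smooth
function $\varphi=\theta+a\theta_x+O(a^2)$ with $\varphi_x>0$. We define
$B_au=\tan\varphi$. The map $B_a$ is continuous and takes bounded families to
bounded families. By (\ref{BT}), $h(u,B_au;a^2)\ne0$.

The period map of (\ref{BT}) is a M\"obius map. Its multiplier at the fixed
point $B_au$ is $e^J$, where
\begin{equation}\label{J}
J(a;u)=\frac2a+2\int\zeta=\frac2a+a\int(V-\zeta^2),\qquad \int=\int_0^1dx .
\end{equation}
So the period map is hyperbolic, and $B_{\pm a}u$ are the only periodic
solutions. The solution $B_au$ is repelling for $a>0$ and attracting for $a<0$.

\begin{proposition}\label{prop:perm}
For small real $a,b$ one has $B_{-a}B_a={\rm id}$, $B_aB_b=B_bB_a$, and
\[
Q(u,B_au,B_aB_bu,B_bu;a^2,b^2)=0 .
\]
If $b^2\ne a^2$, then $J(b;B_au)=J(b;u)$.
\end{proposition}
\begin{proof}
Equation (\ref{BT}) is symmetric in $u$ and $v$. Hence $u$ is one of the fields
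$B_{\pm a}B_au$, and the sign of $\varphi-\theta$ shows that it is
$B_{-a}B_au$. This also settles the case $b^2=a^2$.

Let $b^2\ne a^2$, $u_0=u$ and $u_1=B_au$. Let $u_3$ be any solution of
$u_{0,x}u_{3,x}=h_{03}$, in the notation of Appendix \ref{appB}. Since
$h_{01}\neq0$, equation (\ref{Q}) defines a M\"obius map $u_3\mapsto u_2$,
periodic in $x$. By (\ref{ia}), $Q_1u_{1,x}+Q_3u_{3,x}=0$, and hence
$Q_0u_{0,x}+Q_2u_{2,x}=0$. By (\ref{ib}),
\[
u_{1,x}u_{2,x}=-h_{01}Q_0/Q_2=h_{12}.
\]
Thus the map conjugates the Riccati equations for $u$ and for $B_au$ with the
label $b^2$. It preserves multipliers, so it takes $B_bu$ to $B_bB_au$ and
preserves $J$. Exchanging $a$ and $b$ gives the same equation (\ref{Q}) for
$B_aB_bu$. This equation has only one solution $u_2$.
\end{proof}

The Taylor coefficients of $B_au$ in $a$ are differential functions of
$\theta$. Substitution of this series is an automorphism of the ring of formal
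series in $a$ whose coefficients are differential functions. It commutes with
$\pd_x$ and is the identity modulo $a$. Write its logarithm as
$\sum_ka^kX_k/k$; this defines the vector fields $X_k$.

By Lemma \ref{lem:sing}, compositions of the maps $B_a$ are smooth in all their
parameters, with uniform bounds. Every finite jet with $\theta_x>0$ occurs in
some periodic field. Therefore Proposition \ref{prop:perm} implies that the
$X_k$ commute, that $X_{2k}=0$, and that (B) holds on bounded families.

Finally, $y=a^{-1}-a(\sigma/4+\rho/2)+O(a^2)$, so that
\[
B_au=u+au_x+\frac{a^2}2u_{xx}+a^3u_x\Big(\frac{\ell^2}4+\frac\sigma4+\frac\rho2\Big)+O(a^4).
\]
Since $u_{xxx}=u_x(\sigma+3\ell^2/2)$, we get $X_1=\pd_x$ and
$4X_3u=u_x(\sigma+6\rho)$. This is (\ref{KN}).

\section{Conserved quantities of the KN equation}\label{s:cons}

Let $I_k(u)$ be the coefficient of $a^{2k+1}$ in the expansion of $J(a;u)$. By
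Proposition \ref{prop:perm}, all $I_k$ are preserved by the maps $B_a$. From
(\ref{V}) and (\ref{J}) we find
\begin{equation}\label{E}
-4I_1+\frac{4K}3=\int\Big(\frac{\sigma^2}4+\frac53\rho\sigma+\rho^2\Big).
\end{equation}
The quadratic form in the integrand is indefinite. Nevertheless, this integral
controls $w$.

\begin{proposition}\label{prop:bound}
For any constants $c_k$, the set $\cK=\{u:\ |I_k(u)|\le c_k,\ k\ge1\}$ is bounded,
and it is compact in $C^\infty$.
\end{proposition}
\begin{proof}
Integration by parts and completion of a square give
\[
\int\rho\sigma=\int\Big(\frac32R\,(e^{-w}w_x)^2-R'\,e^{-w}w_x+2R\Big)
\ge\min_\theta\Big(2R-\frac{R'^2}{6R}\Big).
\]
So (\ref{E}) bounds $\int\sigma^2$ and $\int\rho^2$, and with the latter
$\int e^{-4w}$. The function $\psi=e^{-w/2+i\theta}$ satisfies
\[
\psi_{xx}=-\tfrac12\sigma\psi,\qquad \im(\bar\psi\psi_x)=1 .
\]
On $[0,1]$ it is bounded in $L^8$, so $\psi_{xx}$ is bounded in $L^1$, and
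$\psi$ is bounded in $C^1$. The second relation gives $|\psi|\ge1/|\psi_x|$.
Hence $w=-2\log|\psi|$ is bounded in $C^1$.

For the higher derivatives give $\pd_x^jw$ the weight $j$ for $j\geq 1$, and give
functions of $(\theta,w)$ the weight 0. Put $V^0=w_x^2/4-w_{xx}/2$. In the
expansion of $V-V^0$ the constant term has weight 0 and all other coefficients
have weight at most 2. By induction from (\ref{Ric}), the coefficient of $a^n$
in $\zeta$ has weight at most $n+1$, and its part of weight $n+1$ is the same as
for $V=V^0$.

For $V=V^0$ the part of $\zeta$ linear in $w$ is
$-\frac12\sum_{j\ge1}(a/2)^j\pd_x^{j+1}w$. Inserting it into (\ref{J}) and
integrating by parts, we obtain
\[
I_k=(-1)^k4^{-k-1}\int(\pd_x^{k+1}w)^2+\dots
\]
Each omitted monomial has weight at most $2k+1$, or has weight $2k+2$ and degree
at least 3. Lemma \ref{lem:GN}, with $f=w_x$, bounds $w$ in every Sobolev norm.
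The $I_k$ are continuous, so $\cK$ is also closed, and hence compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:KN}]
Choose $c_k=|I_k(u^0)|$. Since $\cK$ is bounded, a single $a_0$ serves for all
its elements. Since the $I_k$ are conserved, $B_a\cK\subset\cK$. So (A) and (B)
hold. Proposition \ref{prop:comm} gives the global solutions, which stay in
$\cK$, and the estimate (\ref{main}). Proposition \ref{prop:perm} gives Q$_4$ on
each face.

It remains to prove uniqueness for (\ref{KN}). We have
$\theta_t=\theta_{xxx}+F(\theta,\theta_x,\theta_{xx})$ and
\[
w_t=(\sigma+6\rho)_x+w_x(\sigma+6\rho)=w_{xxx}+G(\theta,w,w_x),
\]
because the terms with $w_{xx}$ cancel. For two smooth solutions, integration by
parts shows that $E=\int(|\theta-\theta'|^2+|w-w'|^2)$ satisfies $|E_t|\le CE$.
\end{proof}

The order of the error is sharp. Retaining only the highest derivatives in
(\ref{y}) and (\ref{Ric}), we see that $B_a$ acts on $\theta$ as
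$(2+a\pd_x)/(2-a\pd_x)$. Hence, for odd $k$, the field $X_k\theta$ has the leading
term $2^{1-k}\pd_x^k\theta$, and in particular $X_5\neq0$. In the example of
Section \ref{s:res} one has $t_5=12\eps^2t$ on the line $n_1+2n_2=0$. By
(\ref{main}) with $m=6$, the error there is $12\eps^2t\,X_5u+O(\eps^4)$ for
bounded $t$.

\section{Elliptic Volterra lattice}\label{s:Volt}

The polarization of $h$ yields the following vector field in $y$:
\begin{equation}\label{A}
A(v,u;p)(y)=\frac{uv+y^2-Py(u+v)-p^2(1+uvy^2)}{p\,(v-u)} .
\end{equation}
Put $Y_au=\pd_bB_b(B_{-a}u)|_{b=a}$ and $u_\pm=B_{\pm a}u$. Differentiate the
identity $Q(u_-,u,B_bu,B_bu_-;a^2,b^2)=0$ at $b=a$, using
$\pd s/\pd q=-1/P$ at $q=p$. The result is
$Y_au=(2a/P)A(u_-,u_+;a^2)(u)$. Thus the flow of $Y_a$ is described by the
elliptic Volterra lattice of \cite{AS}, with rescaled time:
\begin{equation}\label{Volt}
\frac{du_n}{d\lambda}=\frac{2a}{P(a^2)}\,A(u_{n-1},u_{n+1};a^2)(u_n).
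\end{equation}

\begin{proposition}\label{prop:V}
In the setting of Theorem \ref{th:KN}, let $0<|a|\le a_0/2$. Then (\ref{Volt})
has a solution $u_n(\lambda)$, $n\in\Z$, $\lambda\in\R$, with $u_0(0)=u^0$ and
\[
\Big\|u_n(\lambda)-u\Big(\cdot+na+\lambda,\ \frac{na^3+3\lambda a^2}{12}\Big)\Big\|_j
\le C_j\big(|n||a|^5+|\lambda|a^4\big).
\]
\end{proposition}
\begin{proof}
Put $W(\eta)=B_{a+\eta}B_{-a}$. The difference
$W(\eta)W(\eta')u-W(\eta+\eta')u$ is smooth, with uniform bounds, and it
vanishes when $\eta\eta'=0$. So it is $O(|\eta\eta'|)$, and (\ref{add}) gives
(\ref{sew}) with the right-hand side $C\eta^2$. As before, we obtain a flow
$\Psi^\lambda\in\cG$ of $Y_a$. Then $u_n=\Psi^\lambda B_a^nu^0$ solves
(\ref{Volt}).

The field $Y_a$ is smooth in $a$, with the Taylor series $\sum_ka^{k-1}X_k$.
Therefore $d_j(W(\eta),\Phi_1^\eta\Phi_3^{a^2\eta})\le C(|\eta|a^4+\eta^2)$. Sum
this over a fine partition of $[0,\lambda]$ by means of (\ref{add}), and combine
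the result with (\ref{est}).
\end{proof}

\section{Discrete Toda systems and the LL equation}\label{s:LL}

We first drop the reality condition and consider pairs $(v,u)$ of periodic
fields with $v(x)\ne u(x)$. A family of pairs is bounded if all derivatives are
bounded and the distance between $v(x)$ and $u(x)$ is bounded below. The labels
are small and lie in the sector $|\im p|\le|\re p|$. Define
$T_p(v,u)=(\ti v,\ti u)$ by
\begin{equation}\label{T}
\ti v_x=A(v,u;p)(\ti v),\qquad u_x=A(\ti v,\ti u;p)(u),
\end{equation}
where $\ti v$ is the periodic solution close to $v$.

This definition is correct. Indeed, $pA(v,u;p)(y)=(y-v)(y-u)/(v-u)+O(p^2)$.
Choose a periodic M\"obius frame $g(x)$ with $g(0)=v$ and $g(\infty)=u$, and put
$\ti v=g(\zeta)$. The first equation takes the form
$\zeta_x=\zeta/p+F(x,\zeta,p)$. Lemma \ref{lem:sing} applies with
$p=a(1+i\mu)$, $|\mu|\le1$, and $c=1/(1+i\mu)$. The multiplier of the solution
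is $e^{J(p)}$ with $J(p)=1/p+O(1)$. So the solution is the repelling one for
$\re p>0$ and the attracting one for $\re p<0$.

Next, (\ref{A}) can be written as
\begin{equation}\label{A2}
A(v,u;p)(y)=\frac{h(u,y;p)}{v-u}+\frac{\pd_uh(u,y;p)}2
=-\frac{h(v,y;p)}{u-v}-\frac{\pd_vh(v,y;p)}2 .
\end{equation}
Since $u$ and $\ti v$ are far apart, $h(u,\ti v;p)\ne0$. Hence the second
equation in (\ref{T}) has a unique solution $\ti u=u+pu_x+O(p^2)$. The map $T_p$
is smooth in $(a,\mu)$ and takes bounded families to bounded families.

\begin{proposition}\label{prop:T}
The maps $T_p$ commute, and $T_p$ preserves $\re J(q)$ for $q\neq p$. Put
$(v_p,u_p)=T_p(v,u)$ and $(v_{pq},u_{pq})=T_qT_p(v,u)$. Then
\begin{equation}\label{two}
Q(u,v_p,v_{pq},v_q;p,q)=0,\qquad Q(u,u_p,v_{pq},u_q;p,q)=0 .
\end{equation}
\end{proposition}
\begin{proof}
We may assume $p\ne q$. We claim that the M\"obius map $y\mapsto\ti y$ defined
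by $Q(u,v_p,\ti y,y;p,q)=0$ takes solutions of $y_x=A(v,u;q)(y)$ to solutions of
$\ti y_x=A(v_p,u_p;q)(\ti y)$. Write $(u_0,u_1,u_2,u_3)=(u,v_p,\ti y,y)$,
$\alpha=1/(v-u)$ and $\beta=1/(u_p-v_p)$. By (\ref{T}) and (\ref{A2}),
\[
u_{1,x}=\alpha h_{01}+\tfrac12\pd_0h_{01},\quad
u_{3,x}=\alpha h_{03}+\tfrac12\pd_0h_{03},\quad
u_{0,x}=-\beta h_{01}-\tfrac12\pd_1h_{01}.
\]
Differentiate $Q=0$ and use (\ref{ia})--(\ref{ic}). This gives
$u_{2,x}=-\beta h_{12}-\frac12\pd_1h_{12}$, as claimed.

Conjugation preserves multipliers. So it preserves $\re J(q)$ and takes $v_q$ to
$v_{pq}$. This is the first equation in (\ref{two}), and its symmetry gives
$v_{pq}=v_{qp}$.

Now let $M$ be the M\"obius map $u_1\mapsto u_3$ defined by
$Q(u,u_1,v_{pq},u_3;p,q)=0$. It takes $v_p$ to $v_q$, and the vector field
$h(u,\cdot\,;p)$ to $h(u,\cdot\,;q)$ (Appendix \ref{appB}). The number
$A(v_p,u_p;p)(u)$ is a M\"obius invariant of this vector field and the pair
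$(v_p,u_p)$. Therefore
\[
A(v_q,Mu_p;q)(u)=A(v_p,u_p;p)(u)=u_x=A(v_q,u_q;q)(u),
\]
and so $Mu_p=u_q$. This is the second equation in (\ref{two}).

Rewrite it as $Q(u_p,v_{pq},u_q,u;q,p)=0$. Apply the claim, with $p$ and $q$
exchanged, to the pair $(v_p,u_p)$ and the solution $y=u$. We get
$u_{q,x}=A(v_{pq},u_{pq};p)(u_q)$. This is the equation which defines $u_{qp}$,
so $u_{pq}=u_{qp}$.
\end{proof}

We turn to the real form. Put $z^*=-1/\bar z$, $\iota(v,u)=(u^*,v^*)$ and
$p'=-\bar p$. The fixed points of $\iota$ are the real pairs $(u^*,u)$. If
$y_x=A(v,u;p)(y)$, then $y^*_x=A(u^*,v^*;p')(y^*)$, by (\ref{A}). Applied to
both equations (\ref{T}), this gives $T_{p'}\iota T_p=\iota$. Hence $T_p$ has the
inverse $\iota T_{p'}\iota$, and the maps
\[
B_p=T_pT_{p'}^{-1}
\]
commute with $\iota$ and with each other. They act on real pairs, that is, on
single fields $u$, and $B_{p'}=B_p^{-1}$.

The Taylor series of $T_p$ is a series in $p$ alone. As in Section \ref{s:BT},
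it has the form $\exp\sum_kp^kY_k/k$ with commuting local fields $Y_k$. Put
$X_k=i^{1-k}Y_k$. Then $(p^k-p'^k)Y_k/k=\tau_k(p)X_k$ with $\tau_k$ from
(\ref{tauLL}). So the $X_k$ are tangent to the real pairs, and (B) holds. From
(\ref{T}),
\[
\ti v=v+pv_x+p^2\Big(v_{xx}-\frac{v_x^2-r(v)}{v-u}-\frac{r'(v)}4\Big)+O(p^3),
\]
whence $Y_1=\pd_x$ and $Y_2v=v_{xx}-2(v_x^2-r(v))/(v-u)-r'(v)/2$. For $u=v^*$ the
flow of $X_2=-iY_2$ is (\ref{LL}).

\begin{proof}[Proof of Theorem \ref{th:LL}]
For a real pair choose the frame $g$ in $PSU(2)$. Take the parallel frame and
add a uniform twist to make it periodic. Then
$g^{-1}g_x=(f+i\gamma\zeta+\bar f\zeta^2)\pd_\zeta$, where $|f|=|S_x|/2$ and
$\gamma$ is a constant with $|\gamma|\le\pi$. The Riccati equation and its
exponent become
\begin{gather*}
\zeta=p\,(\zeta_x+i\gamma\zeta+f+\bar f\zeta^2)-p^2(b_0+b_1\zeta+b_2\zeta^2),\\
J(p)=p^{-1}-i\gamma+\int\big(-2\bar f\zeta+pb_1+2pb_2\zeta\big),
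\end{gather*}
where the $b_l$ are smooth functions of $g$ and $p^2$.

Let $I_k$ be the real part of the coefficient of $p^{2k+1}$ in $J$. Taking $p$
real, we see that $I_k$ does not depend on the frame. By Proposition
\ref{prop:T} it is preserved by all the maps $B_q$.

Give $\pd_x^jf$ and its conjugate the weight $j+1$. The coefficient of $p^n$ in
$\zeta$ has weight at most $n$. Its part of weight $n$ is $\pd_x^{n-1}f$ plus
terms of degree at least 3. Hence
\[
I_k=-2(-1)^k\int|\pd_x^kf|^2+\dots,
\]
with omitted terms as in Lemma \ref{lem:GN}. For $k=0$ the omitted term is
bounded, so $I_0$ controls $\|f\|_{L^2}$. By that lemma, the set
$\cK=\{|I_k|\le|I_k(u^0)|,\ k\ge0\}$ is compact in $C^\infty$. So (A) holds, and
Proposition \ref{prop:comm} gives the flows and the estimate (\ref{main}).

Uniqueness for (\ref{LL}) is standard. The difference of two smooth solutions
satisfies $Z_t=S\times Z_{xx}+LZ$ with a smooth matrix $L$, and integration by
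parts bounds $\frac d{dt}\|Z\|_{H^1}^2$ by $C\|Z\|_{H^1}^2$.

It remains to define the fields on $\Gamma'$. Consider a vertex of $\Gamma$ with
the real pair $(v,u)$, and a face whose edges leave it with the steps $p$ and
$q$. Put $v_p$ and $v_q$ at the midpoints of these edges, and $v_{pq}$ at the
centre. These values do not depend on the chosen corner, since
$T_{p'}B_p=T_p$ and $T_{p'}T_qB_p=T_pT_q$. The first equation in (\ref{two}) is
then Q$_4$ on $\Gamma'$.

For this solution $h\ne0$ on the edges at the vertices of $\Gamma$, so the Toda
equation holds there. Putting $u_p$, $u_q$ at the midpoints instead, we obtain
from (\ref{two}) a second solution with the same black fields. It has $h\neq0$ on
the edges at the centres, which gives the remaining Toda equations.
\end{proof}

\appendix\numberwithin{equation}{section}
\section{Two analytic lemmas}

\begin{lemma}\label{lem:sing}
Let $\re c\ge1/2$, and let $F(x,\zeta,a)$ be a quadratic polynomial in $\zeta$
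with smooth coefficients, periodic in $x$. Both $c$ and $F$ may depend smoothly
on further parameters. For small real $a$ the equation
$a\zeta_x=c\zeta+aF$ has a unique periodic solution with $|\zeta|\le1$. It is
$O(a)$ and is smooth in all variables, including at $a=0$. Each of its
derivatives is bounded in terms of finitely many derivatives of $c$ and $F$. The
solution depends continuously on $c$ and $F$ in the $C^\infty$ topology.
\end{lemma}
\begin{proof}
For either sign of $a$, the operator
\[
(c-a\pd_x)^{-1}f=\int_0^\infty e^{-c\eta}f(x+a\eta)\,d\eta
\]
has norm at most 2 on periodic continuous functions. If $|aF|$ and $|aF_\zeta|$
are at most $1/4$ for $|\zeta|\le1$, then $\zeta\mapsto-a(c-a\pd_x)^{-1}F$ is a
contraction. This gives the solution, which is smooth for $a\ne0$.

Any derivative $D\zeta$ satisfies an equation $(c+aF_\zeta-a\pd_x)D\zeta=G$, and
the operator on the left has an inverse of norm at most 4. Each derivative of
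$\zeta$ in $G$ has a lower order in $a$, or the same order in $a$ and a lower
total order. By induction all derivatives are bounded. So $\zeta$ extends
smoothly to $a=0$ from each side. The two Taylor series satisfy the same
recursion, and therefore agree.

Continuity in the sup norm follows from the contraction. Continuity in the other
norms follows from it by interpolation.
\end{proof}

Consider monomials $b\,f^{(j_1)}\cdots f^{(j_d)}$ in a periodic function $f$,
where any factor may be conjugated. The coefficients $b$ belong to a class of
bounded functions such that $b_x=b'+b''f+b'''\bar f$, with $b',b'',b'''$ in the
same class. The weight of the monomial is $W=\sum(j_l+1)$.

\begin{lemma}\label{lem:GN}
Let $k\ge1$, and let $G$ be a finite sum of monomials, each with $W\le2k+1$, or
with $W=2k+2$ and $d\ge3$. Then bounds for $\|f\|_{L^2}$ and for
$\int(|f^{(k)}|^2+G)$ give a bound for $\|f\|_{H^k}$.
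\end{lemma}
\begin{proof}
Integration by parts preserves this class of monomials and reduces us to the case
in which all $j_l\le k$. At most two factors then have order $k$. For $d\ge2$,
estimate the two factors of highest order in $L^2$ and the others in $L^\infty$.
The Gagliardo--Nirenberg inequalities bound the integral by
$C(1+\|f\|_{H^k})^\mu$ with $\mu=(W-d/2-1)/k<2$. For $d\le1$ the same holds with
$\mu=1$. Hence $\|f\|_{H^k}^2\le C(1+\|f\|_{H^k})^\mu$ for some $\mu<2$.
\end{proof}

\section{Some identities for Q$_4$}\label{appB}

Subscripts of $Q$ denote derivatives, and $\pd_l=\pd/\pd u_l$. Put
$h_{01}=h(u_0,u_1;p)$, $h_{03}=h(u_0,u_3;q)$, $h_{12}=h(u_1,u_2;q)$ and
$\kappa=pqs$, where $p\neq q$. Euler's addition formula reads
$q^2+s^2+2P(p)qs=p^2(1+q^2s^2)$. Expanding $Q_2Q_3-QQ_{23}$ with its help, and
using the symmetries of $Q$, one finds the known relations (cf.\ \cite{ABS})
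\[
Q_2Q_3-QQ_{23}=\kappa h_{01},\quad
Q_1Q_2-QQ_{12}=-\kappa h_{03},\quad
Q_0Q_3-QQ_{03}=-\kappa h_{12}.
\]
On the hypersurface $Q=0$ they imply
\begin{gather}
Q_1h_{01}+Q_3h_{03}=0,\label{ia}\\
Q_0h_{01}+Q_2h_{12}=0,\label{ib}\\
Q_1\pd_0h_{01}+Q_3\pd_0h_{03}=Q_0\pd_1h_{01}+Q_2\pd_1h_{12}.\label{ic}
\end{gather}
Indeed, after multiplication by $\kappa$, each side of (\ref{ic}) equals
\[
Q_1Q_2Q_{03}+Q_0Q_3Q_{12}-Q_0Q_1Q_{23}-Q_2Q_3Q_{01}.
\]

If $h_{01}\ne0$, then $Q=0$ defines a M\"obius map $u_3\mapsto u_2$ for fixed
$u_0,u_1$. If $h_{01}h_{03}\ne0$ at a solution, then $Q_1Q_3\neq0$ there. In
this case $Q=0$ defines a M\"obius map $u_1\mapsto u_3$ for fixed $u_0,u_2$. By
(\ref{ia}) it takes the vector field $h(u_0,\cdot\,;p)$ to $h(u_0,\cdot\,;q)$.

The composition of these maps around a black vertex thus preserves a vector
field and fixes a point at which the field does not vanish. So it is the
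identity, which is the Toda equation.

\end{document}
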